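\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of the sharp Montgomery Lemma on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11K38, 35K08, 58J35}
\keywords{Montgomery's Lemma, heat kernel, Li--Yau inequality, irregularities of distribution}

\begin{document}

\begin{abstract}
Let $(\phi_k)_{k=0}^\infty$ be the Laplacian eigenfunctions of a compact $d$-dimensional manifold $(M,g)$ without boundary. We give a short proof that, for all points $x_1,\dots,x_N\in M$ and weights $a_1,\dots,a_N\ge0$,
$$\sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2\gtrsim_{(M,g)} X\sum_{n=1}^N a_n^2 .$$
Bilyk, Dai and Steinerberger proved this with a logarithmic loss, which Brandolini, Gariboldi and Gigante removed by means of the Hadamard parametrix for the wave equation. We test instead against $(d+1)p_t+t\,\partial_tp_t$, where $p_t$ is the heat kernel. This kernel is positive for small $t$ and its high-frequency coefficients are negative, so there is no error term to estimate. The same argument extends the refined spherical lemma of Bilyk, Dai and Steinerberger to general manifolds.
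\end{abstract}

\maketitle

\section{Introduction}

\subsection{Montgomery's Lemma}
A basic tool in the theory of irregularities of distribution is the inequality
\begin{equation}\label{e.torus}
\sum_{|k_1|\le X}\sum_{|k_2|\le X}\Big|\sum_{n=1}^N e^{2\pi i\langle k,x_n\rangle}\Big|^2\ge NX^2,
\qquad x_1,\dots,x_N\in\mathbb T^2,
\end{equation}
of Montgomery \cite{Mon}, whose one-dimensional form goes back to Cassels \cite{Cas}. To prove it, one inserts the coefficients of the Fej\'er kernel, expands the square and drops the off-diagonal terms. This works because the Fej\'er kernel is nonnegative and has no high frequencies. On a general manifold, no equally good kernel with both properties seems to be known (see \cite[\S1]{GG}), and the existing proofs give up one of them.

\subsection{Related recent results}
Bilyk, Dai and Steinerberger \cite[Theorem 1]{BDS} keep positivity. They use the heat kernel and bound its high-frequency tail in absolute value. This forces them to work at time $t\sim X^{-2/d}\log X$, and they obtain the inequality in the abstract with $X/(\log X)^{d/2}$ in place of $X$.

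Brandolini, Gariboldi and Gigante \cite{BGG} keep the bounded spectrum and obtain the sharp order $X$. Their argument was streamlined by Gariboldi and Gigante \cite{GG}, whose proof is the simplest earlier one that we know. It shows that a suitable kernel is positive up to a small error, using the Hadamard parametrix for the wave equation and a transplantation formula for Hankel transforms. The error is then summed over a partition of $M$ into small cells.

\section{Main results}

Throughout, $(M,g)$ is a smooth, compact, connected $d$-dimensional Riemannian manifold without boundary, of volume $|M|$. We fix an orthonormal basis of $L^2(M)$ with $-\Delta\phi_k=\lambda_k\phi_k$, where $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ and $\phi_0=|M|^{-1/2}$. Given $x_1,\dots,x_N\in M$ and $a_1,\dots,a_N\ge0$, we write
$$\widehat\mu_k=\sum_{n=1}^N a_n\phi_k(x_n),\qquad S_X=\sum_{k=0}^X|\widehat\mu_k|^2 .$$
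Implicit constants depend only on $(M,g)$.

\subsection{Montgomery Lemma on general manifolds}
Our purpose is to give a simple proof of the main theorem of \cite{BDS}, in the sharp form found in \cite{BGG}.

\begin{theorem}\label{t.1}
For every integer $X\ge1$, all points $x_1,\dots,x_N\in M$ and all weights $a_1,\dots,a_N\ge0$,
$$\sum_{k=0}^{X}\Big|\sum_{n=1}^N a_n\phi_k(x_n)\Big|^2\gtrsim X\sum_{n=1}^N a_n^2 .$$
\end{theorem}

The point is that the high-frequency coefficients of the test kernel need not vanish, or even be small. It is enough that they are \emph{nonpositive}. The kernel
\begin{equation}\label{e.q}
(d+1)p_t(x,y)+t\,\partial_tp_t(x,y)=\sum_{k=0}^\infty(d+1-\lambda_kt)\,e^{-\lambda_kt}\phi_k(x)\overline{\phi_k(y)}
\end{equation}
visibly has this property. For small $t$ it is also pointwise larger than $p_t$, by the inequality of Li and Yau \cite{LY}. We include the few lines that prove this inequality. The only facts about eigenfunctions and the heat kernel that we quote are textbook ones, all of which are already used in \cite{BDS}.

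Both ingredients have precedents. Sign conditions of this kind are the basis of the linear programming bounds for designs and packings \cite{DGS,Yud,CE}. The closest earlier argument is due to Steinerberger \cite[proof of Theorem 2]{St}. He bounds the number of eigenfunctions that a positive quadrature rule can integrate exactly, which is the case $\widehat\mu_1=\dots=\widehat\mu_X=0$. To do so, he combines a Rayleigh quotient with the Euclidean inequality $-\partial_tp_t\le\frac d{2t}p_t$, transferred approximately to $M$ by short-time asymptotics. What we add is that the low frequencies can be kept in such an argument, and that the Li--Yau inequality removes all error terms from it.

\subsection{A refined Montgomery Lemma}
Keeping the off-diagonal terms gives a bound that detects clustering. Let $\rho$ denote geodesic distance.

\begin{theorem}\label{t.2}
In the setting of Theorem \ref{t.1}, for every $\varepsilon>0$,
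$$S_X\gtrsim\frac{\varepsilon}{d+\varepsilon}\,X\sum_{i,j=1}^N\frac{a_ia_j}{\big(1+X^{1/d}\rho(x_i,x_j)\big)^{d+\varepsilon}} .$$
\end{theorem}

This contains the refined spherical lemma \cite[Theorem 2]{BDS}, as we show in \S\ref{s.sphere}. A related bound, in terms of the total weights of cells of diameter about $X^{-1/d}$, appears within the proof in \cite{BGG}.

\section{Montgomery Lemma on general manifolds: proof of Theorem \ref{t.1}}

We use the following classical facts, for which see \cite{Cha}. The heat kernel
$$p_t(x,y)=\sum_{k=0}^\infty e^{-\lambda_kt}\phi_k(x)\overline{\phi_k(y)},\qquad t>0,$$
is a smooth positive solution of $\partial_tu=\Delta u$ in either variable, and the series may be differentiated term by term. Moreover,
\begin{equation}\label{e.facts}
p_t(x,x)\gtrsim t^{-d/2}\quad(x\in M,\ 0<t\le1),\qquad\qquad\lambda_k\gtrsim k^{2/d}.
\end{equation}
These follow from the uniform asymptotics $p_t(x,x)\sim(4\pi t)^{-d/2}$ as $t\to0$ and from Weyl's law.

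By compactness, there is a $K\ge1$ with $\Ric\ge-Kg$. Put $T=1/(2K)$. The following lemma and its proof are a special case of the work of Li and Yau \cite{LY}.

\begin{lem}[Li--Yau]\label{l.LY}
Let $u>0$ be a smooth solution of $\partial_tu=\Delta u$ on $M\times(0,\infty)$, and let $f=\log u$. Then
\begin{equation}\label{e.LY}
|\nabla f|^2-2\,\partial_tf\le\frac{2d}{t},\qquad 0<t\le T.
\end{equation}
In particular, $(d+1)p_t+t\,\partial_tp_t\ge p_t$ on $M\times M$ for $0<t\le T$.
\end{lem}

\begin{proof}
Replacing $u(x,t)$ by $u(x,t+\delta)$ and letting $\delta\to0$ at the end, we may assume that $f$ is smooth on $M\times[0,T]$. It satisfies $\partial_tf=\Delta f+|\nabla f|^2$. Set $\mathcal L=\Delta+2\nabla f\cdot\nabla-\partial_t$. Differentiating the equation for $f$ in $t$, and using Bochner's formula, we get respectively
$$\mathcal L(\partial_tf)=0,\qquad
\mathcal L|\nabla f|^2=2|\nabla^2f|^2+2\Ric(\nabla f,\nabla f)\ge\frac2d(\Delta f)^2-2K|\nabla f|^2 .$$
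Let $F=t\big(|\nabla f|^2-2\,\partial_tf\big)$ and $Q=F+t|\nabla f|^2=-2t\Delta f$. Since $2Kt\le1$,
$$t\,\mathcal LF=t^2\mathcal L|\nabla f|^2-F\ge\frac{Q^2}{2d}-t|\nabla f|^2-F=\frac{Q^2}{2d}-Q .$$
Suppose that the maximum of $F$ on $M\times[0,T]$ is positive. At a point where it is attained we have $t>0$, $\nabla F=0$, $\Delta F\le0$ and $\partial_tF\ge0$, so $\mathcal LF\le0$. Hence $Q^2\le2dQ$ at that point, and $F\le Q\le2d$ there. This proves \eqref{e.LY}. Dropping $|\nabla f|^2$ gives $t\,\partial_tu\ge-d\cdot u$, and we take $u(x,t)=p_t(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.1}]
Let $(d+1)/\lambda_X\le t\le T$. The coefficients $(d+1-\lambda_kt)e^{-\lambda_kt}$ are at most $d+1$ for all $k$, and at most $0$ for $k>X$. By \eqref{e.q}, Lemma \ref{l.LY} and $a_ia_j\ge0$,
\begin{equation}\label{e.key}
\begin{aligned}
(d+1)S_X&\ge\sum_{k=0}^\infty(d+1-\lambda_kt)\,e^{-\lambda_kt}\,|\widehat\mu_k|^2\\
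&=\sum_{i,j=1}^Na_ia_j\big[(d+1)p_t+t\,\partial_tp_t\big](x_i,x_j)
\ \ge\ \sum_{i,j=1}^Na_ia_j\,p_t(x_i,x_j).
\end{aligned}
\end{equation}
If $\lambda_X\ge(d+1)/T$, take $t=(d+1)/\lambda_X$ and keep only the terms with $i=j$. Then \eqref{e.facts} gives
$$S_X\gtrsim\lambda_X^{d/2}\sum_{n=1}^Na_n^2\gtrsim X\sum_{n=1}^Na_n^2 .$$
For the finitely many remaining values of $X$, the term $k=0$ suffices:
\begin{equation}\label{e.zero}
S_X\ge\frac1{|M|}\Big(\sum_{n=1}^Na_n\Big)^2\ge\frac1{|M|}\sum_{n=1}^Na_n^2 .
\end{equation}
This completes the proof.
\end{proof}

\noindent\emph{Remarks.} (1) Replace \eqref{e.facts} by the asymptotics $p_t(x,x)\sim(4\pi t)^{-d/2}$ and $X\sim|M|(\lambda_X/4\pi)^{d/2}/\Gamma(\frac d2+1)$. The same proof then gives an explicit constant:
$$S_X\ge\Big(\frac{\Gamma(\frac d2+1)}{(d+1)^{\frac d2+1}}-o(1)\Big)\frac X{|M|}\sum_{n=1}^Na_n^2\qquad(X\to\infty),$$
uniformly in the points and weights.

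(2) Theorem \ref{t.1} also holds for disconnected $M$, provided $\phi_0$ is chosen constant. Indeed, Lemma \ref{l.LY} applies on each component, $p_t$ vanishes between different components, and the bound on $\lambda_k$ is only needed for large $k$.

\section{A refined Montgomery Lemma: proof of Theorem \ref{t.2}}

\begin{proof}
We first integrate \eqref{e.LY} along a geodesic, as in \cite{LY}. Fix $x,y\in M$ with $\rho(x,y)^2\le t\le T$. Let $\gamma:[t/2,t]\to M$ be a minimizing geodesic from $x$ to $y$, so that $|\dot\gamma|^2\le4/t$. With $f(z,s)=\log p_s(z,x)$ and $h(s)=f(\gamma(s),s)$, inequality \eqref{e.LY} gives
$$h'(s)\ge\frac12|\nabla f|^2-\frac ds-|\nabla f|\,|\dot\gamma|\ge-\frac ds-\frac12|\dot\gamma|^2\ge-\frac ds-\frac2t .$$
Integrating over $[t/2,t]$ and using \eqref{e.facts}, we obtain
\begin{equation}\label{e.near}
p_t(y,x)\ge2^{-d}e^{-1}p_{t/2}(x,x)\gtrsim t^{-d/2}.
\end{equation}

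Put $r_0=X^{-1/d}$. By \eqref{e.facts}, there is a $B\ge1$, depending only on $(M,g)$, such that $(d+1)/\lambda_X\le Br_0^2$. We claim that
\begin{equation}\label{e.pairs}
S_X\gtrsim r^{-d}\sum_{i,j:\ \rho(x_i,x_j)\le r}a_ia_j\qquad\text{for all }r\ge r_0 .
\end{equation}
If $Br^2\le T$, this follows from \eqref{e.key} and \eqref{e.near} with $t=Br^2$. Otherwise $r^{-d}\lesssim1$, and it follows from the first inequality in \eqref{e.zero}.

Now average \eqref{e.pairs} against the probability density $\varepsilon r_0^\varepsilon r^{-1-\varepsilon}$ on $[r_0,\infty)$. A pair of points at distance $\rho$ contributes $a_ia_j$ times
$$\varepsilon r_0^\varepsilon\int_{\max(r_0,\rho)}^\infty r^{-d-1-\varepsilon}\,dr
=\frac{\varepsilon}{d+\varepsilon}\cdot\frac{X}{\max(1,X^{1/d}\rho)^{d+\varepsilon}},$$
and $\max(1,X^{1/d}\rho)\le1+X^{1/d}\rho$.
\end{proof}

\section{A corollary on the sphere}\label{s.sphere}

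Let $\{Y_{n,k}\}_{k=1}^{d_n}$ be an orthonormal basis of the spherical harmonics of degree $n$ on $\mathbb S^d$. The case of equal weights in the next statement is \cite[Theorem 2]{BDS}, which was proved there using the positivity of Ces\`aro kernels.

\begin{corollary}
For all integers $L\ge1$, points $x_1,\dots,x_N\in\mathbb S^d$ and weights $a_1,\dots,a_N\ge0$,
$$\sum_{n=0}^L\sum_{k=1}^{d_n}\Big|\sum_{j=1}^Na_jY_{n,k}(x_j)\Big|^2\gtrsim L^d\sum_{i,j=1}^Na_ia_j\,\frac{\log(2+L\|x_i-x_j\|)}{(1+L\|x_i-x_j\|)^{d+1}} .$$
\end{corollary}

\begin{proof}
The left-hand side is $S_X$ with $X=d_0+\dots+d_L-1\asymp L^d$. Apply Theorem \ref{t.2} with $\varepsilon=\frac12$, and use $\rho(x,y)\le\frac\pi2\|x-y\|$ together with $\log(2+s)\lesssim(1+s)^{1/2}$ for $s\ge0$.
\end{proof}

The discrepancy and energy estimates of \cite[\S5]{BDS}, including the refinement of Beck's bound for spherical caps, are deduced there from this inequality.

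\end{document}
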